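\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vs}{\mathbf{v}_s}
\newcommand{\vn}{\mathbf{v}_n}
\newcommand{\vl}{\mathbf{v}_\ell}
\newcommand{\vL}{\mathbf{v}_L}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\oh}{\hat{\boldsymbol{\omega}}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\zh}{\hat{\mathbf{z}}}
\newcommand{\dx}{\,d^{3}x}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Classification of Hamiltonian HVBK dynamics\\ for Superfluid Helium}
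\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) equations, the conservation
laws leave an arbitrary function in the frictionless vortex line velocity.
Holm found one Hamiltonian choice, which multiplies the vortex slip velocity
by $\rho_s/\rho$.

We find every choice for which the HVBK bracket satisfies the Jacobi identity.
The unknown function may depend on all the fields and on any finite number of
their derivatives. In three dimensions, either the vortices are frozen into the
normal fluid or the factor is $\rho_s/(\rho-\zeta S)$, where $S$ is the entropy
density and $\zeta$ is a constant. The original HVBK choice therefore violates
the Jacobi identity unless $\rho_n/S$ is constant. Holm's choice is the only
Hamiltonian one whose reactive coefficient $B'$ stays bounded at zero
temperature. The classification fails in two dimensions.

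We also prove a Taylor-Proudman estimate for unsteady incompressible flows of
any amplitude, with line tension and mutual friction retained.
\end{abstract}

\section{HVBK equations and their closures}

The equations of Hall and Vinen [1956] and Bekarevich and Khalatnikov (BK)
[1961] are the standard continuum description of Helium II containing many
locally aligned vortices. See Donnelly [1999] for a review, and Feng, Most and
Gavassino [2026] for a recent relativistic treatment.

Without viscosity and heat conduction, the equations are
\begin{equation}\label{hvbk}
\begin{gathered}
\partial_t\rho=-\dv\bJ,\qquad
\partial_tJ_i=-\partial_kT_i^k,\qquad
\partial_tS=-\dv(S\vn)+R/T,\\
\partial_t\vs=\vL\times\om-\nabla\big(\mu-\tfrac12|\vn|^2+\vn\cdot\vs\big).
\end{gathered}
\end{equation}

\noindent{\bf Notation.} We follow Holm [2001]. The mass density is
$\rho=\rho_s+\rho_n$ and the momentum density is $\bJ=\rho_s\vs+\rho_n\vn$.
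The superfluid vorticity $\om=\curl\vs$ has direction $\oh=\om/|\om|$, and its
lines move with velocity $\vL$. With $\bp=\rho_s(\vs-\vn)$, the thermodynamic
relations are
\begin{align*}
d\varepsilon_0&=\mu\,d\rho+T\,dS+\bp\cdot d(\vs-\vn)+\la\cdot d\om,
\qquad P=-\varepsilon_0+TS+\mu\rho,\\
T_i^k&=\rho_sv_{s\,i}v_s^k+\rho_nv_{n\,i}v_n^k
+(P+\la\cdot\om)\delta_i^k-\lambda_i\omega^k .
\end{align*}
Energy conservation fixes the heating rate as
\begin{equation}\label{jdef}
R=\bj\cdot\om\times(\vL-\vn),\qquad\text{where}\quad \bj=\bp+\curl\la .
\end{equation}

To close the equations one must specify the part of $\vL$ normal to $\om$.
Wherever $\bj\times\om\ne0$, any such law can be written as
\begin{equation}\label{closure}
\vL=\vl-\beta\,\oh\times\bj,\qquad \vl=\vn+\gamma\,\bj .
\end{equation}
The Hall-Vinen coefficients $B$ and $B'$ are then defined by
\begin{equation}\label{BB}
\beta\rho_s=\frac{B\rho_n}{2\rho},\qquad
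1-\gamma\rho_s=\frac{B'\rho_n}{2\rho}.
\end{equation}
Since $R=\beta|\om|\,|\oh\times\bj|^2$, the second law requires $\beta\ge0$ and
places no restriction on $\gamma$. We call $\vl$ the frictionless line
velocity.

The original HVBK equations with $B=B'=0$ have $\gamma=1/\rho_s$. Holm [2001]
showed that the equations with $\beta=0$ and $\gamma=1/\rho$ form an invariant
subsystem of a larger Lie-Poisson system. That result does not say whether
$1/\rho$ is forced, or whether $1/\rho_s$ is excluded. We answer both
questions.

\paragraph{Outline.}
The rest of this section states the classification and its consequences.
Section 2 treats incompressible flow and Section 3 treats rapid rotation. The
Appendix gives the precise statement, its relation to earlier work, and the
proof.

\paragraph{Main results.}
For every $\gamma$, the equations with $\beta=0$ are generated from the energy
by an antisymmetric bracket on the physical fields $(\bJ,\rho,S,\vs)$. We call
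the closure {\bf Hamiltonian} if this bracket satisfies the Jacobi identity.
Let $\gamma$ be any smooth function of the fields and finitely many of their
spatial derivatives. We prove that the closure is Hamiltonian if and only if
\begin{equation}\label{main}
\gamma\equiv0\qquad\text{or}\qquad
\gamma=\frac1n,\quad n=\rho-\zeta S,\quad \zeta=\text{constant}.
\end{equation}
In the second case the line velocity and the reactive coefficient are
\begin{equation}\label{family}
\vl=\frac{\bJ-\zeta S\vn+\curl\la}{\rho-\zeta S},\qquad
B'=\frac{2\rho}{\rho_n}\,\frac{\rho_n-\zeta S}{\rho-\zeta S}.
\end{equation}
Holm's equations are the member $\zeta=0$, for which $B'=2$ in the convention
(\ref{BB}). A Hamiltonian $\gamma$ cannot depend on the vortex density, the
line curvature, the counterflow speed or any gradient. The list (\ref{main})
is also unchanged if $\gamma$ is replaced by a matrix differential operator of
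any order whose coefficients contain no derivatives of $\bJ$.

\paragraph{The original HVBK closure is not Hamiltonian.}
By (\ref{main}), the choice $\gamma=1/\rho_s$ is Hamiltonian exactly when
$\rho_n=\zeta S$. This proportionality was assumed in Tisza's early two-fluid
theory, but Helium II does not obey it. In the phonon regime,
\begin{equation}\label{phonon}
\rho_n/S\sim T/u^2\qquad\text{as }T\to0,
\end{equation}
where $u$ is the speed of sound (Khalatnikov [1965]).

\paragraph{The low temperature limit selects $\zeta=0$.}
Suppose that a closure is Hamiltonian on a connected set of states that reaches
down to $T=0$ at fixed $\rho$. If $\gamma=0$, then $B'=2\rho/\rho_n$ diverges as
$T\to0$. If $\zeta\ne0$, then (\ref{family}) and (\ref{phonon}) give
$B'\sim-2\zeta u^2/T$. Hence {\bf Holm's closure is the only Hamiltonian closure
with $B'$ bounded as $T\to0$}. Because $\zeta$ is a constant, this limit
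determines $\vl$ at every temperature.

\paragraph{Experimental implications.}
The law (\ref{family}) is a balance of lift and tension,
\[
\big[\rho_s(\vs-\vl)+\rho_I(\vn-\vl)+\curl\la\big]\times\om=0,
\qquad \rho_I=\rho_n-\zeta S .
\]
The middle term is the Iordanskii force, whose weight has long been disputed.
Sonin [1997] finds $\rho_I=\rho_n$ and Wexler [1997] finds $\rho_I=0$. Only the
first gives a Hamiltonian closure. More generally, $(\rho_n-\rho_I)/S$ must have
the same value at all temperatures and pressures. This does not settle the
microscopic dispute. A measured $B'$ can include transverse forces from
irreversible scattering, and these need not obey a Jacobi identity.

\paragraph{Two circulation theorems and two helicities.}
Each closure (\ref{family}) conserves the circulation of $\vs$ around loops
moving with $\vl$. Corollary \#1 of the Appendix gives a second law,
\begin{equation}\label{kelvin}
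\frac{d}{dt}\oint_{C(\vn)}\bw_\zeta\cdot d\mathbf{x}=0,\qquad
\bw_\zeta=\frac{\rho_n}{S}(\vn-\vs)+\zeta\vs ,
\end{equation}
for loops $C(\vn)$ moving with the normal fluid. In a periodic box the
frictionless flow therefore conserves both $\int\vs\cdot\om\dx$ and
$\int\bw_\zeta\cdot\curl\bw_\zeta\dx$.

\section{Incompressible HVBK flows}

Take $\rho_s,\rho_n,S,\gamma,\beta$ to be constants, with $\dv\vs=\dv\vn=0$ and
$\la=\lambda\oh$ for a constant $\lambda>0$. Restore the normal viscosity
$\eta$, and set
\begin{equation}\label{force}
\bF=(\vL-\vn)\times\om=\gamma\,\bj\times\om-\beta|\om|\,\bj_\perp ,
\end{equation}
where $\bj_\perp$ is the part of $\bj$ normal to $\om$. We subtract $\rho_s$
times the superfluid equation from the momentum equation and use
$\om\cdot\nabla\la=(\curl\la)\times\om$. With $\om_n=\curl\vn$, this gives
\begin{equation}\label{inc}
\begin{aligned}
\partial_t\vs&=\vn\times\om+\bF-\nabla\pi_s,\\
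\rho_n\partial_t\vn&=\rho_n\vn\times\om_n+\bj\times\om-\rho_s\bF
-\nabla\pi_n+\eta\Delta\vn ,
\end{aligned}
\end{equation}
where $\pi_s$ and $\pi_n$ enforce incompressibility.

Multiply the first equation by $\rho_s\vs+\curl\la=\bj+\rho_s\vn$ and the second
by $\vn$, and integrate over a periodic box. The triple products cancel, leaving
\begin{equation}\label{energy}
\frac{d}{dt}\int\Big(\frac{\rho_s}{2}|\vs|^2+\frac{\rho_n}{2}|\vn|^2
+\lambda|\om|\Big)\dx
=-\int\Big(\beta|\om||\bj_\perp|^2+\eta|\nabla\vn|^2\Big)\dx .
\end{equation}

\noindent{\bf Remark.} At a single thermodynamic state, any $\gamma\ne0$ belongs
to the family (\ref{main}), with $\zeta=(\rho-1/\gamma)/S$. The Jacobi identity
restricts only how $\gamma$ varies from state to state. It therefore does not
single out the factor $\rho_s/\rho$ in isothermal incompressible flow.

\section{Rotating frame HVBK equations}

In a frame rotating with angular velocity $\Omega\zh$, $\Omega>0$, equations
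(\ref{force})--(\ref{energy}) hold for the relative velocities, with
$\om=2\Omega\zh+\curl\vs$ and $\om_n=2\Omega\zh+\curl\vn$. Holm [2001] obtained
columnar vortex motion for steady or slow flow by keeping only the leading term
in $\Omega$. Here we keep all the terms and bound the error. The use of the
energy and the weak form of the equations follows the theory of rotating
Navier-Stokes flow; see Chemin et al.\ [2006].

Let the relative velocities and $\pi_s,\pi_n$ be periodic in a box of volume
$V$, and let $\|\cdot\|$ be the $L^2$ norm. The vortex length density is
$L=|\om|/\kappa$, with $\kappa$ the quantum of circulation. Define
\[
\mathbf U=\frac{\zh\times(\vL\times\om)}{2\Omega},\qquad
E_0=\Big[\frac{\rho_s}{2}\|\vs\|^2+\frac{\rho_n}{2}\|\vn\|^2
+\frac{\lambda}{4\Omega}\|\curl\vs\|^2\Big]_{t=0}.
\]
The horizontal vector $\mathbf U$ is the normalized lateral vortex flux. It
equals the lateral line velocity where $\om=2\Omega\zh$. For fixed initial
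relative velocities, $E_0$ stays bounded as $\Omega\to\infty$.

\paragraph{Unsteady superfluid Taylor-Proudman theorem.}
{\it Let $\beta,\eta\ge0$. A smooth solution on $[0,t]$ with $\om\ne0$
satisfies
\begin{equation}\label{TP1}
0\le\int L\dx-\frac{2\Omega V}{\kappa}\le\frac{E_0}{\lambda\kappa},\qquad
\frac{\int L\,|\oh-\zh|^2\dx}{\int L\dx}\le\frac{E_0}{\lambda\Omega V}.
\end{equation}
If $\beta,\eta>0$, the mean $\overline{\mathbf U}$ of $\mathbf U$ over $[0,t]$
satisfies, for every smooth periodic $\boldsymbol\psi$,
\begin{equation}\label{TP2}
\Big|\int\boldsymbol\psi\cdot\big(\partial_z\overline{\mathbf U}
-\zh\dv\overline{\mathbf U}\big)\dx\Big|
\le\frac{C}{\Omega}\Big(1+\frac1t\Big)\|\boldsymbol\psi\|_{C^2}.
\end{equation}
The constant $C$ depends only on $V$, the material constants and an upper bound
for $E_0$.}

\paragraph{Proof.}
Let $E$ be the integral on the left of (\ref{energy}) minus $2\lambda\Omega V$.
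Since $\int\omega_z\dx=2\Omega V$,
\[
\int(|\om|-2\Omega)\dx=\tfrac12\int|\om|\,|\oh-\zh|^2\dx\ge0 .
\]
The inequality $|\om|-2\Omega\le(|\om|^2-4\Omega^2)/4\Omega$ gives
$E(0)\le E_0$. By (\ref{energy}), each of the three nonnegative parts of $E$ is
at most $E_0$, and so is the time integral of the dissipation. This proves
(\ref{TP1}).

Now write $\vL\times\om=2\Omega\,\mathbf U\times\zh+Q\zh$, where
$Q=(\vn\times\curl\vs)_z+F_z$. Testing the superfluid equation with
$\boldsymbol\chi=\curl\boldsymbol\psi$ gives
\[
2\Omega t\int\boldsymbol\psi\cdot\big(\partial_z\overline{\mathbf U}
-\zh\dv\overline{\mathbf U}\big)\dx
=\Big[\int\vs\cdot\boldsymbol\chi\dx\Big]_0^t-\int_0^t\!\!\int Q\chi_z\dx\,dt' .
\]
The first term on the right is at most $C\|\boldsymbol\psi\|_{C^1}$. For the
first part of $Q$, integration by parts gives
\[
\Big|\int\chi_z(\vn\times\curl\vs)_z\dx\Big|
=\Big|\int\vs\cdot\curl(\chi_z\zh\times\vn)\dx\Big|
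\le C\|\boldsymbol\psi\|_{C^2}\|\vs\|\big(\|\vn\|+\|\nabla\vn\|\big).
\]
Its time integral is at most $C(t+\sqrt t)\|\boldsymbol\psi\|_{C^2}$. For the
second part, $\bF\cdot\oh=0$ implies
$|F_z|\le(\gamma^2+\beta^2)^{1/2}|\om||\bj_\perp||\oh-\zh|$. The Cauchy-Schwarz
inequality then gives
\[
\int_0^t\!\!\int|F_z|\dx\,dt'\le(\gamma^2+\beta^2)^{1/2}
(E_0/\beta)^{1/2}(2tE_0/\lambda)^{1/2}.
\]
Division by $2\Omega t$ yields (\ref{TP2}). \hfill$\square$

\medskip\noindent{\bf Remark.} The root mean square tilt of the vortices is thus
$O(\Omega^{-1/2})$ for as long as the solution stays smooth with $\om\ne0$. We do
not prove existence of such solutions. For existence results on simplified HVBK
systems, see Jayanti and Trivisa [2020] and Jayanti [2024].

\section*{Appendix: Classification of HVBK Poisson brackets}

For an arbitrary functional $h(\bJ,\rho,S,\vs)$, write
\[
\vn=\frac{\delta h}{\delta\bJ},\qquad \bj=\frac{\delta h}{\delta\vs},\qquad
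\tilde\mu=\frac{\delta h}{\delta\rho},\qquad T=\frac{\delta h}{\delta S},
\]
and consider the equations
\begin{equation}\label{gen}
\begin{aligned}
\partial_t\rho&=-\dv(\rho\vn+\bj),\qquad \partial_tS=-\dv(S\vn),\\
\partial_t\vs&=\vn\times\om+K\bj-\nabla(\tilde\mu+\vn\cdot\vs),\\
\partial_tJ_i&=-\partial_k(J_iv_n^k)-J_k\partial_iv_n^k-\rho\,\partial_i\tilde\mu
-S\,\partial_iT-v_{s\,i}\dv\bj+(\bj\times\om)_i ,
\end{aligned}
\end{equation}
where $K$ is a linear operator.

The physical energy is
$h=\int(\bJ\cdot\vn-\frac12\rho|\vn|^2+\varepsilon_0)\dx$, which is stationary
in $\vn$ because $\bJ=\rho\vn+\bp$. It has $\tilde\mu=\mu-\frac12|\vn|^2$ and
$\bj=\bp+\curl\la$. Using
$dP=\rho\,d\mu+S\,dT-\bp\cdot d(\vs-\vn)-\la\cdot d\om$, the last line of
(\ref{gen}) becomes
\[
\partial_tJ_i=-\partial_k\big(J_iv_n^k+v_{s\,i}p^k-\lambda_i\omega^k\big)
-\partial_i(P+\la\cdot\om)=-\partial_kT_i^k .
\]
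So for this energy, (\ref{gen}) with $K\bj=\gamma\,\bj\times\om$ is the HVBK
system (\ref{hvbk}) with $\beta=0$.

Equations (\ref{gen}) read $df/dt=\{f,h\}$, with the {\bf HVBK bracket}
\begin{equation}\label{bracket}
\{f,h\}=\int\big[\mathcal B(f,h)-\mathcal B(h,f)+f_{\vs}\cdot Kh_{\vs}\big]\dx .
\end{equation}
Here subscripts denote variational derivatives, and
\begin{align*}
\mathcal B(f,h)={}&\bJ\cdot(h_{\bJ}\cdot\nabla)f_{\bJ}
+(\rho h_{\bJ}+h_{\vs})\cdot\nabla f_\rho+Sh_{\bJ}\cdot\nabla f_S\\
&+(h_{\bJ}\cdot\vs)\dv f_{\vs}+f_{\vs}\cdot(h_{\bJ}\times\om).
\end{align*}
The terms in $\mathcal B$ say that momentum generates displacements, that mass
generates phase shifts, and that entropy commutes with $\rho$, $S$ and $\vs$;
cf.\ Dzyaloshinskii and Volovik [1980]. Only $K$, the bracket of $\vs$ with
itself, remains to be chosen.

We work locally in $\mathbb R^3$. A {\it state} is a set of smooth fields on a
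ball, with $\om\ne0$ and with $(\rho,S)$ in a fixed connected open set
$\mathcal D\subset(0,\infty)^2$. A {\it jet} is the list of values of the fields
and their derivatives at a point, up to a fixed finite order, at least one. We
call $K$ {\it admissible} if it is a skew-adjoint matrix differential operator
of finite order, its coefficients are smooth functions of the jet, and
\begin{equation}\label{frozen}
\om\cdot K\bb=0\qquad\text{for every vector field }\bb .
\end{equation}
Skew-adjointness expresses energy conservation. Condition (\ref{frozen}) says
that $K\bj=(\vl-\vn)\times\om$ for some line velocity $\vl$.

\paragraph{Proposition:}
{\it Let $K$ be admissible, and suppose that at least one of the following
holds:
\begin{itemize}
\item[(A)] $K$ has order zero, with arbitrary dependence on the jet;
\item[(B)] $K$ has any order, and its coefficients contain no derivatives of
$\bJ$.
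\end{itemize}
Then the bracket (\ref{bracket}) satisfies the Jacobi identity if and only if
either $K=0$, or
\begin{equation}\label{Kfinal}
K\bb=\frac{\bb\times\om}{\rho-\zeta S}
\end{equation}
for a constant $\zeta$ such that $\rho-\zeta S\ne0$ on $\mathcal D$.}

\paragraph{Remarks:}
Poisson brackets for Helium II with vortices go back to Volovik and Dotsenko
[1979]. The case $\zeta=0$ gives the equations of Holm [2001], who used a
bracket of Holm and Kupershmidt [1987]. Gay-Balmaz and Ratiu [2009] derived that
structure by affine Lie-Poisson reduction. S\'ykora et al.\ [2021] compared a
Hamiltonian model containing superfluid vorticity with the HVBK model.

The family (\ref{Kfinal}) has close precedents. Volovik [1996] described several
reversible regimes of vortex motion by brackets with one parameter, an offset in
the density that enters the Magnus force. A lift proportional to the entropy
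current appears in Carter, Langlois and Prix [2002]. The substitution
$\rho\to\rho-\zeta S$ is the entropy analogue of the chemical gauge
transformations studied by Gavassino, Antonelli and Haskell [2021], who leave
the Iordanskii coefficient and its temperature dependence unspecified. Once this
substitution is made, the sufficiency of (\ref{Kfinal}) is a short calculation.

The main contribution here is the converse, which to our knowledge is new. The
nearest result of this kind is by Monteiro, Abanov and Ganeshan [2023], who used
the Jacobi identity to restrict the transport coefficients of planar fluids with
broken parity.

\paragraph{Corollary \#1:}
{\it Let $K$ be given by (\ref{Kfinal}), and put $n=\rho-\zeta S$,
$\mathbf N=n\vs$ and $\mathbf m=\bJ-n\vs$. Then (\ref{bracket}) is the sum of
two ideal fluid Lie-Poisson brackets, one in $(\mathbf N,n)$ and one in
$(\mathbf m,S)$. The two fluids move with velocities $\vl$ and $\vn$, and their
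Kelvin theorems apply to $\vs$ and $\bw_\zeta=\mathbf m/S$.}

\paragraph{Corollary \#2:}
{\it Let $K\bb=\bb\times\om/n$, for any smooth nonvanishing function $n(\rho,S)$.
Then
\begin{equation}\label{defect}
\partial_tn+\dv(n\vl)=\Big(n-\rho\frac{\partial n}{\partial\rho}
-S\frac{\partial n}{\partial S}\Big)\dv\vn
+\Big(1-\frac{\partial n}{\partial\rho}\Big)\dv\bj .
\end{equation}
The Jacobi identity holds exactly when the right side vanishes identically,
that is, when $n$ is a conserved density carried by the vortex lines.}

\paragraph{Proof of the Proposition:}
Steps 1--4 prove necessity and Step 5 proves sufficiency. It is convenient to
replace $\bJ$ by $\bw=(\bJ-\rho\vs)/S$. The terms of (\ref{gen}) containing
$\vn$ are Lie derivatives, so the product rule gives
\begin{equation}\label{weq}
\partial_t\bw=\vn\times\curl\bw-\nabla(T+\vn\cdot\bw)
+\frac{\bj\times\om-\rho K\bj}{S}.
\end{equation}

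\medskip\noindent{\it Step 1. Test functionals.}
For fixed test functions of compact support, let
\[
G=\int(\bxi\cdot\bJ+\phi\rho+\theta S)\dx,\qquad V_{\bc}=\int\bc\cdot\vs\dx .
\]
Write $X_G=\{\,\cdot\,,G\}$ and $X_{\bc}=\{\,\cdot\,,V_{\bc}\}$. By (\ref{gen})
and (\ref{weq}), they produce the following variations
$(\delta\rho,\delta S,\delta\vs,\delta\bw)$:
\begin{align}
X_G:&\quad\big(-\dv(\rho\bxi),\ -\dv(S\bxi),\ \bxi\times\om-\nabla\phi',\
\bxi\times\curl\bw-\nabla\theta'\big),\label{XG}\\
X_{\bc}:&\quad\big(-\dv\bc,\ 0,\ K\bc,\ (\bc\times\om-\rho K\bc)/S\big).
\label{Xc}
\end{align}
At any given state, $\phi'=\phi+\bxi\cdot\vs$ and $\theta'=\theta+\bxi\cdot\bw$
are arbitrary. When we prescribe a test function only near a point, it is
understood to be cut off farther away.

We have $\{V_{\ba},V_{\bb}\}=\int\ba\cdot K\bb\dx$. Integration by parts gives
$\{V_{\ba},G\}=V_{\mathcal L\ba}+\text{const}$, where
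\[
\mathcal L\ba=\bxi\cdot\nabla\ba-\ba\cdot\nabla\bxi+\ba\dv\bxi
\]
is the Lie derivative of a vector density. The Jacobi identities for
$(V_{\ba},V_{\bb},G)$ and $(V_{\ba},V_{\bb},V_{\bc})$ are therefore
\begin{gather}
\int\ba\cdot(X_GK)\bb\dx
=\int(\mathcal L\ba\cdot K\bb+\ba\cdot K\mathcal L\bb)\dx,\label{J1}\\
\sum_{\rm cyc}\int\ba\cdot(X_{\bc}K)\bb\dx=0,\label{J2}
\end{gather}
where the sum is over cyclic permutations of $\ba,\bb,\bc$.

\medskip\noindent{\it Step 2. Pointwise conditions in case (A).}
A skew matrix satisfying (\ref{frozen}) has the form $K\bb=\gamma\,\bb\times\om$,
with $\gamma$ a smooth function of the jet. Put
$W(\ba,\bb)=\om\cdot(\ba\times\bb)$ and $\tau=\ba\cdot(\bb\times\bc)$. We have
$X_G\om=-\mathcal L\om$ and
\[
\mathcal L\om\cdot(\ba\times\bb)+W(\mathcal L\ba,\bb)+W(\ba,\mathcal L\bb)
=(\bxi\cdot\nabla+2\dv\bxi)\,W(\ba,\bb).
\]
After one integration by parts, (\ref{J1}) is thus equivalent to
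\begin{equation}\label{C1}
X_G\gamma=-\bxi\cdot\nabla\gamma+\gamma\dv\bxi .
\end{equation}

For (\ref{J2}) we use $\dv\om=0$ and the algebraic identity
$\sum_{\rm cyc}W(\ba,\bb)\,\bc=\tau\om$. Expanding the vector products gives
\begin{align*}
\sum_{\rm cyc}(\ba\times\bb)\cdot\curl(\bc\times\om)
&=\om\cdot\nabla\tau-\sum_{\rm cyc}W(\ba,\bb)\dv\bc,\\
\sum_{\rm cyc}(\ba\times\bb)\cdot\big(\nabla\gamma\times(\bc\times\om)\big)
&=2\tau\,\om\cdot\nabla\gamma .
\end{align*}
Similar identities occur in the proof of the Jacobi identity for Hall
magnetohydrodynamics by Lingam, Morrison and Miloshevich [2015]. Since
$X_{\bc}\om=\curl(\gamma\,\bc\times\om)$, they yield
\[
\sum_{\rm cyc}\gamma\,(\ba\times\bb)\cdot X_{\bc}\om
=\dv(\gamma^2\tau\om)-\gamma^2\sum_{\rm cyc}W(\ba,\bb)\dv\bc .
\]
Hence (\ref{J2}) is equivalent to
\begin{equation}\label{Dcond}
\sum_{\rm cyc}\int(D\bc)\,W(\ba,\bb)\dx=0,\qquad
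D\bc:=X_{\bc}\gamma-\gamma^2\dv\bc .
\end{equation}

At a fixed state, $D$ is a linear differential operator. We show that it has
order zero. Fix a point $x_0$ and a constant vector $\mathbf u$ that is not
parallel to $\om(x_0)$. Take $\ba=f\mathbf u$ and $\bc=g\mathbf u$ in
(\ref{Dcond}). Since $\bb$ is arbitrary,
$fD(g\mathbf u)=gD(f\mathbf u)$ near $x_0$. Choosing $f=1$ there gives
$D(g\mathbf u)=gD\mathbf u$. Such vectors $\mathbf u$ span $\mathbb R^3$, so
$D\bc=\mathbf e\cdot\bc$ for some vector field $\mathbf e$. Now (\ref{Dcond})
reads $\int(\mathbf e\cdot\om)\tau\dx=0$. Thus
\begin{equation}\label{C2}
X_{\bc}\gamma=\gamma^2\dv\bc+\mathbf e\cdot\bc,\qquad \mathbf e\cdot\om=0 .
\end{equation}

\medskip\noindent{\it Step 3. Solution of these conditions.}
On the open set of jets where $\gamma\ne0$, define
\[
Z=\frac{\rho-1/\gamma}{S},\qquad \bPi=\curl\bw+Z\om .
\]
Conditions (\ref{C1}) and (\ref{C2}) become
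\begin{equation}\label{Zcond}
X_GZ=-\bxi\cdot\nabla Z,\qquad
X_{\bc}Z=\frac{\mathbf e\cdot\bc}{\gamma^2S},
\end{equation}
and the variation (\ref{Xc}) becomes
\begin{equation}\label{Xc2}
\big(-\dv\bc,\ 0,\ \gamma\,\bc\times\om,\ -Z\gamma\,\bc\times\om\big).
\end{equation}

Fix a state and a point $x_0$ at which $\gamma\ne0$ and $\bPi\ne0$. Call a
variation of the fields near $x_0$ {\it null} if it gives $\delta Z(x_0)=0$.
The null variations form a vector space. By (\ref{Zcond}), this space contains
(\ref{XG}) whenever $\bxi(x_0)=0$. It contains (\ref{Xc2}) whenever $\bc(x_0)$
is a multiple of $\om(x_0)$. We claim that it contains every variation.

We shall use the following fact. If $\mathbf Y(x_0)\ne0$, a linear equation
$\mathbf Y\cdot\nabla g+bg=r$ can be solved near $x_0$ by characteristics, with
$g$ prescribed on the plane through $x_0$ normal to $\mathbf Y(x_0)$. It follows
that any vector field $\al$ can be written near $x_0$ as
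\begin{equation}\label{split}
\al=\nabla g+\mathbf y\times\mathbf Y,\qquad \mathbf y(x_0)=0 .
\end{equation}
Indeed, solve $\mathbf Y\cdot\nabla g=\mathbf Y\cdot\al$ with
$g=\al(x_0)\cdot(x-x_0)$ on the plane. Then $\nabla g(x_0)=\al(x_0)$, and we may
take $\mathbf y=\mathbf Y\times(\al-\nabla g)/|\mathbf Y|^2$.

The claim now follows in five stages.
\begin{enumerate}
\item[(i)] Take $\bxi=0$ in (\ref{XG}). Gradient variations of $\vs$ and of
$\bw$ are null.
\item[(ii)] Take $\bc=g\om$ in (\ref{Xc2}). Only $\rho$ varies, and
$\delta\rho=-\om\cdot\nabla g$ is arbitrary. So every variation of $\rho$ is
null.
\item[(iii)] Add (\ref{XG}) to (\ref{Xc2}) with $\bc=-\bxi/\gamma$. By (i) and
(ii),
\begin{equation}\label{null}
\big(0,\ -\dv(S\bxi),\ 0,\ \bxi\times\bPi\big)
\quad\text{is null whenever }\bxi(x_0)=0 .
\end{equation}
Take $\bxi=g\bPi$ with $g(x_0)=0$. Only $S$ varies, and
$\delta S=-\dv(Sg\bPi)$ is arbitrary. So every variation of $S$ is null.
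\item[(iv)] Apply (\ref{split}) with $\mathbf Y=\bPi$, and take
$\bxi=\mathbf y$ in (\ref{null}). By (i) and (iii), every variation of $\bw$ is
null.
\item[(v)] Apply (\ref{split}) with $\mathbf Y=\om$, and take
$\bc=\mathbf y/\gamma$ in (\ref{Xc2}). By (i), (ii) and (iv), every variation of
$\vs$ is null.
\end{enumerate}

Every jet is realized by a state. So all partial derivatives of $Z$ with respect
to the jet variables vanish where $\gamma\ne0$ and $\bPi\ne0$. The jets with
$\bPi=0$ lie in the nowhere dense set where $\om\times\curl\bw=0$. By continuity,
$Z$ is locally constant on the whole set where $\gamma\ne0$.

Suppose that this set is not empty, and let $\mathcal U$ be one of its
components, on which $Z=\zeta$. The identity $\gamma\,(\rho-\zeta S)=1$ extends
to the closure of $\mathcal U$, so $\gamma\ne0$ there too. Thus $\mathcal U$ is
both open and closed. The space of jets is connected, because $\mathcal D$ and
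$\mathbb R^3\setminus\{0\}$ are. Hence (\ref{Kfinal}) holds everywhere. This
proves necessity in case (A).

\medskip\noindent{\it Step 4. Case (B) reduces to case (A).}
Take $\bxi=0$ and $\phi=0$ in (\ref{J1}). Then only $\bJ$ varies, by
$-S\nabla\theta$, which is arbitrary at a point. So $K$ does not depend on $\bJ$
at all. We next find how it depends on $\rho$.

Fix a state, and choose the test field $\bc$ to equal $g\om$ at that state.
Skew-adjointness and (\ref{frozen}) give $K\bc=0$. Thus $X_{\bc}K=\delta_rK$,
the variation of $K$ under $\delta\rho=r=-\om\cdot\nabla g$. Applying $X_{\bb}$
to the identity $\om\cdot K\ba=0$ gives
$\om\cdot(X_{\bb}K)\ba=-K\ba\cdot\curl K\bb$. The other two terms of (\ref{J2})
therefore add up to
\[
\int g\,(K\bb\cdot\curl K\ba-K\ba\cdot\curl K\bb)\dx
=-\int\nabla g\cdot(K\ba\times K\bb)\dx
=\int r\,\frac{W(K\ba,K\bb)}{|\om|^2}\dx .
\]
The last equality holds because $K\ba\times K\bb$ is parallel to $\om$. Define
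the matrices $\mathsf A\bb=\bb\times\om$ and $\mathsf R\al=\om\times\al/|\om|^2$,
so that $\mathsf A\mathsf RK=K$. The last integral equals
$\int\ba\cdot K(r\mathsf RK\bb)\dx$. We obtain the operator Riccati equation
\begin{equation}\label{riccati}
\delta_rK=-K\,r\,\mathsf R\,K .
\end{equation}
This identity is local, so it holds for every smooth function $r$.

{\it States with $\rho/S$ constant.} We show that $K$ has order zero at such a
state. Since $\om$ is divergence free and nonzero, there are local coordinates
with $\om=\nabla y^1\times\nabla y^2$ and $\om\cdot\nabla y^3=S$. Express
$\ba,\bb$ in these coordinates as vector densities, and $K\bb$ as a one-form.
The pairing $\int\ba\cdot K\bb$ and the formula for $\mathcal L$ keep their form.
The densities $S$ and $\rho$ become constants, and $\om$ becomes $(0,0,1)$. By
(\ref{frozen}) and skew-adjointness, the third row and column of $K$ vanish.

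Let $\bxi$ be constant in these coordinates, or let $\xi^i=\Lambda^i_{\,l}y^l$
with $\Lambda$ constant, $\operatorname{tr}\Lambda=0$ and $\Lambda^i_{\,3}=0$.
Such a field preserves $\rho$, $S$ and $\om$. We may then choose $\phi'$ so that
$\delta\vs=0$ locally, and the left side of (\ref{J1}) vanishes. The constant
fields $\bxi$ show that $K=\sigma(\partial/\partial y)$ for a matrix polynomial
$\sigma(k)$ with constant coefficients. The linear fields give
\[
\Lambda^i_{\,l}\,k_i\,\frac{\partial\sigma}{\partial k_l}
=\Lambda^T\sigma+\sigma\Lambda .
\]
For the shears $\Lambda^3_{\,1}$ and $\Lambda^3_{\,2}$ the right side is zero, so
$\sigma$ depends on $k_3$ alone. For a traceless $\Lambda$ in the upper
$2\times2$ block the left side is then zero. This forces the upper block of
$\sigma$ to be
$q(k_3)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for a scalar
polynomial $q$.

Let $K_t$ be the operator at density $\rho+tS$, for small $t$. By
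(\ref{riccati}), its $m$-th derivative at $t=0$ is
$(-1)^mm!\,K(S\mathsf RK)^m$. If $q$ has degree $d\ge1$, this operator has order
$(m+1)d$, since $\mathsf R$ is invertible on the plane normal to $\om$. But the
order of $K_t$, and hence of all its $t$-derivatives, has a fixed bound. So $q$
is constant, and $K=\gamma_0\mathsf A$ for some function $\gamma_0$.

{\it General states.} Given a state and a point $x_0$, put
$\rho_0=S\,\rho(x_0)/S(x_0)$ and $r=\rho-\rho_0$. Near $x_0$, the densities
$\rho_0+tr$ define states for $0\le t\le1$. Let $K_t$ now denote their operators,
so that $K_0=\gamma_0\mathsf A$. By (\ref{riccati}), the operator
$Y_t=(1+t\gamma_0r)K_t-\gamma_0\mathsf A$ satisfies
\[
\frac{dY_t}{dt}=-Y_t\,(r\mathsf RK_t),\qquad Y_0=0 .
\]
Because $Y_t$ stands on the left of the product, its coefficients are not
differentiated in $x$. Their values at $x_0$ obey a finite homogeneous linear
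system of ordinary differential equations, so they vanish for all $t$. Since
$r(x_0)=0$, we get $K_1=\gamma_0\mathsf A$ at $x_0$. Thus $K$ has order zero at
every jet, and case (A) applies.

\medskip\noindent{\it Step 5. Sufficiency.}
Let $K$ be given by (\ref{Kfinal}). The change of variables in Corollary \#1 is
invertible. Writing $\hat h(\mathbf N,n,\mathbf m,S)=h(\bJ,\rho,S,\vs)$, we find
\[
\hat h_{\mathbf N}=\vn+\bj/n=\vl,\quad
\hat h_n=\tilde\mu-\bj\cdot\vs/n,\quad
\hat h_{\mathbf m}=\vn,\quad
\hat h_S=T+\zeta\tilde\mu .
\]
Also $\bw_\zeta=\mathbf m/S=\bw+\zeta\vs$. In its evolution equation the terms in
$\bj$ add up to $(\bj\times\om-nK\bj)/S=0$. Equations (\ref{gen}) and (\ref{weq})
become
\begin{align*}
\partial_tn&=-\dv(n\hat h_{\mathbf N}),&
\partial_t\vs&=\hat h_{\mathbf N}\times\curl\vs
-\nabla(\hat h_n+\hat h_{\mathbf N}\cdot\vs),\\
\partial_tS&=-\dv(S\hat h_{\mathbf m}),&
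\partial_t\bw_\zeta&=\hat h_{\mathbf m}\times\curl\bw_\zeta
-\nabla(\hat h_S+\hat h_{\mathbf m}\cdot\bw_\zeta).
\end{align*}
Each line is the Lie-Poisson system for the semidirect product of vector fields
with functions (Marsden, Ratiu and Weinstein [1984]). This holds for every $h$,
so (\ref{bracket}) is the sum of two Lie-Poisson brackets in independent
variables and satisfies the Jacobi identity. The case $K=0$ follows by letting
$\zeta\to-\infty$. \hfill$\square$

\paragraph{Proof of the Corollaries:}
Step 5 proves Corollary \#1. Equation (\ref{defect}) follows from the first line
of (\ref{gen}) and $n\vl=n\vn+\bj$. Its two coefficients vanish exactly when $n$
is homogeneous of degree one and $\partial n/\partial\rho=1$. On the connected
set $\mathcal D$ this means $n=\rho-\zeta S$, so Corollary \#2 follows from the
Proposition. \hfill$\square$

\paragraph{Remarks:}
\begin{enumerate}
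\item[(1.)] The proof in case (A) works on any connected open set of jets. It
therefore applies to closures that are defined only for limited counterflow or
small gradients.

\item[(2.)] {\bf The Proposition is false for planar flows.} Let $\om=\omega\zh$,
and let $\Phi$ be any smooth function. Define $n$ locally by
\[
n=\rho-S\,\Phi(q),\qquad q=\omega/n,
\]
where $n\ne0$ and $n\ne qS\Phi'(q)$, and put $\gamma=1/n$. Then $n$ is
homogeneous of degree one in the densities $(\rho,S,\omega)$, so (\ref{C1})
holds. From $X_{\bc}\omega=-\dv(q\bc)$ we get
$(n-qS\Phi')X_{\bc}q=-\bc\cdot\nabla q$. Hence
$D\bc=\gamma^2S\Phi'X_{\bc}q$ has order zero, and (\ref{Dcond}) holds because
$\tau=0$ in the plane. The remaining triples of linear functionals do not
involve $K$, and it suffices to check the Jacobi identity on linear functionals
(Olver [1993], Section 7.1). So every $\Phi$ gives a planar Poisson bracket.
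Planar models can have a Hamiltonian lift that depends on the vortex density,
whereas three-dimensional models cannot.

\item[(3.)] The Proposition concerns brackets of the form (\ref{bracket}). It
does not cover nonlocal laws, or models with extra fields such as vortex inertia
or lattice strain. It also leaves open operators $K$ of positive order whose
coefficients contain derivatives of $\bJ$. Every closure of the form
(\ref{closure}) with a smooth local $\gamma$ falls under case (A).
\end{enumerate}

\section*{References}
\begin{description}

\item Bekarevich, I. L. and I. M. Khalatnikov [1961]
Phenomenological derivation of the equations of vortex motion in He II,
{\it Sov. Phys. JETP} {\bf 13} 643--646.

\item Carter, B., D. Langlois and R. Prix [2002]
Relativistic solution of Iordanskii problem in multi-constituent superfluid
mechanics, in {\it Vortices in Unconventional Superconductors and Superfluids},
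Springer, Berlin.

\item Chemin, J.-Y., B. Desjardins, I. Gallagher and E. Grenier [2006]
{\it Mathematical Geophysics}, Oxford University Press.

\item Donnelly, R. J. [1999] Cryogenic fluid dynamics,
{\it J. Phys.: Condens. Matter} {\bf 11} 7783--7834.

\item Dzyaloshinskii, I. E. and G. E. Volovik [1980]
Poisson brackets in condensed matter physics, {\it Ann. Phys.} {\bf 125} 67--97.

\item Feng, Y., E. R. Most and L. Gavassino [2026]
Nonlinearly causal general-relativistic superfluid hydrodynamics: simulating
vortex dynamics in neutron-star interiors, arXiv:2611.26547.

\item Gavassino, L., M. Antonelli and B. Haskell [2021]
Superfluid dynamics in neutron star crusts: the Iordanskii force and chemical
gauge covariance, {\it Universe} {\bf 7} 28, arXiv:2012.10288.

\item Gay-Balmaz, F. and T. S. Ratiu [2009]
The geometric structure of complex fluids, arXiv:0903.4294, Section 8.7.

\item Hall, H. E. and W. F. Vinen [1956]
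The rotation of liquid helium II. II. The theory of mutual friction in uniformly
rotating helium II, {\it Proc. Roy. Soc. A} {\bf 238} 215--234.

\item Holm, D. D. [2001]
Renormalized HVBK dynamics for superfluid Helium turbulence, arXiv:nlin/0103040.

\item Holm, D. D. and B. Kupershmidt [1987]
Superfluid plasmas: multivelocity nonlinear hydrodynamics of superfluid
solutions with charged condensates coupled electromagnetically,
{\it Phys. Rev. A} {\bf 36} 3947--3956.

\item Jayanti, P. C. [2024]
Local-in-time analytic solutions for an inviscid model of superfluidity in 3D,
arXiv:2409.09404.

\item Jayanti, P. C. and K. Trivisa [2020]
Global regularity of the 2D HVBK equations, arXiv:2001.09119.

\item Khalatnikov, I. M. [1965]
{\it An Introduction to the Theory of Superfluidity}, Benjamin, New York.

\item Lingam, M., P. J. Morrison and G. Miloshevich [2015]
Remarkable connections between extended magnetohydrodynamics models,
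{\it Phys. Plasmas} {\bf 22} 072111.

\item Marsden, J. E., T. Ratiu and A. Weinstein [1984]
Semidirect products and reduction in mechanics,
{\it Trans. Amer. Math. Soc.} {\bf 281} 147--177.

\item Monteiro, G. M., A. G. Abanov and S. Ganeshan [2023]
Hamiltonian structure of 2D fluid dynamics with broken parity,
{\it SciPost Phys.} {\bf 14} 103.

\item Olver, P. J. [1993]
{\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer,
New York.

\item Sonin, E. B. [1997] Magnus force in superfluids and superconductors,
{\it Phys. Rev. B} {\bf 55} 485--501.

\item S\'ykora, M., M. Pavelka, M. La Mantia, D. Jou and M. Grmela [2021]
On the relations between large-scale models of superfluid helium-4,
{\it Phys. Fluids} {\bf 33} 127124.

\item Volovik, G. E. [1996]
Poisson brackets scheme for vortex dynamics in superfluids and superconductors
and the effect of the band structure of the crystal,
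{\it JETP Lett.} {\bf 64} 845--852.

\item Volovik, G. E. and V. S. Dotsenko [1979]
Poisson brackets and continuous dynamics of the vortex lattice in rotating
He-II, {\it JETP Lett.} {\bf 29} 576--579.

\item Wexler, C. [1997] Magnus and Iordanskii forces in superfluids,
{\it Phys. Rev. Lett.} {\bf 79} 1321--1324.

\end{description}

\end{document}
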